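# Travelling waves with arbitrarily many vortex rings for the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every partition of an integer $K$ into distinct odd parts, we construct finite-energy travelling waves of the three-dimensional Gross–Pitaevskii equation with exactly $K$ vortex rings, at all sufficiently small speeds. The rings form nested clusters, one for each part. We also solve completely the balancing system of Ao, Huang, Liu and Wei for a cluster of $m$ positive and $n<m$ negative rings. A solution exists if and only if $m=n+1$, and it is then nondegenerate and unique up to translation. The key step is a 3-adic proof that their generalized Adler–Moser polynomials have simple roots.

## 1. Known results and new results

We consider travelling waves of small speed $c=\varepsilon|\ln\varepsilon|$:
$$E(u):=\Delta u+ic\,\partial_{y_3}u+(1-|u|^2)u=0\ \text{ in }\mathbb R^3,\qquad u\to1\text{ at infinity}.\tag{1}$$
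Finite energy means that $\nabla u$ and $1-|u|^2$ lie in $L^2$. Axisymmetric functions are written in the variable $x=(x_1,x_2)=(\sqrt{y_1^2+y_2^2},y_3)$, which we identify with $x_1+ix_2$. A zero of degree $\pm1$ in this half-plane is a positive or negative *vortex ring*.

### Previous work

Waves with a single ring were obtained by Bethuel, Orlandi and Smets [3] and by Chiron [4]. Mariş [14] proved existence at every subsonic speed, without prescribing the vortex set. In the plane, Liu and Wei [13] built multi-vortex waves from the Adler–Moser polynomials.

To my knowledge, the best result on several rings is that of Ao, Huang, Liu and Wei [2]. Let $m>n$, and put $\tau_j=1$ for $j\le m$ and $\tau_j=-1$ for $m<j\le m+n$. Their *balancing system*, for distinct points $z_j\in\mathbb C$, is
$$F_j(z):=\sum_{l\ne j}\frac{\tau_l}{z_j-z_l}=\begin{cases}-n,&\tau_j=1,\\-m,&\tau_j=-1.\end{cases}\tag{2}$$
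A solution is *nondegenerate* if $\ker dF=\mathbb C(1,\dots,1)$.

The main theorem of [2] is conditional. It says that a nondegenerate, conjugation-symmetric solution of (2) gives a wave with one cluster of $m$ positive and $n$ negative rings. The hypothesis is verified there by computer for $(m,n)=(2,1),\dots,(6,5)$, which gives at most eleven rings.

The authors also found candidate generating polynomials for every $m=n+1$. They did not prove in general that the roots are distinct or that the configurations are nondegenerate. They asked whether infinitely many pairs $(m,n)$ occur and whether the configuration is unique. They conjectured that none exists when $m-n>1$.

To define their polynomials, let $W$ denote the Wronskian and set
$$\mathcal W_r(f_0,\dots,f_{r-1})=\frac{W(f_0,e^xf_1,\dots,e^{(r-1)x}f_{r-1})}{W(1,e^x,\dots,e^{(r-1)x})}.$$
With $H_0=0$ and $H_j=1+\frac12+\dots+\frac1j$, put $P_n=\mathcal W_n(x-2H_0,\dots,x-2H_{n-1})$. This is a monic polynomial of degree $n$ over $\mathbb Q$:
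$$P_0=1,\quad P_1=x,\quad P_2=x^2-2x+2,\quad P_3=x^3-5x^2+\tfrac{21}2x-8.$$

### New results

**Theorem A.** Let $\mathcal S$ be any finite nonempty set of nonnegative integers. For all sufficiently small $\varepsilon>0$, equation (1) has a smooth axisymmetric finite-energy solution whose zero set consists of exactly $\sum_{n\in\mathcal S}(2n+1)$ rings. For each $n\in\mathcal S$ there is a real number $R_n=(2n+1+o(1))/\varepsilon$ and a cluster of rings at
$$x=R_n+\frac{2n+1}{2c}\,\bigl(\xi+o(1)\bigr).$$
Here $\xi$ runs over the roots of $P_{n+1}$ for the positive rings and over the roots of $P_n$ for the negative rings.

**Theorem B.** Let $m>n\ge0$.

1. The polynomial $P_nP_{n+1}$ has only simple roots.
2. System (2) has a solution if and only if $m=n+1$. It is then unique up to translation and relabelling: the numbers $2z_j$ are the roots of $P_{n+1}$ for $\tau_j=1$ and of $P_n$ for $\tau_j=-1$.
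3. This solution is nondegenerate.

Theorem B answers the questions above and proves the conjecture. Theorem A with $\mathcal S=\{n\}$ makes the theorem of [2] unconditional for every $n$. When $|\mathcal S|\ge2$, it gives waves of net degree $|\mathcal S|$, which by Theorem B the single-cluster construction cannot produce.

**Corollary.** Each of the following exists at all sufficiently small speeds:

* a wave with exactly $m$ positive and $n$ negative rings, whenever $m>n\geq 0$ and $(m-n)^2\le m+n$;
* a wave with exactly $K$ rings, for every positive integer $K\ne2$.

In particular, the number of geometrically distinct waves of speed $c$ tends to infinity as $c\to0$.

*Proof.* With $d=m-n$, the inequality says $n\ge d(d-1)/2$. So $n$ is a sum of $d$ distinct nonnegative integers, and we take these as $\mathcal S$. Every $K\neq2$ is a sum of distinct odd numbers. ∎

Sections 2–4 prove Theorem B. Sections 5–6 prove Theorem A and do not rely on the PDE estimates of [2]. No computer calculation is used.

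## 2. The Darboux chain

This section follows the Wronskian method of [1, 2]. In Sections 2–4, $x$ is a single variable and $\partial=d/dx$. Vandermonde's formula gives
$$\mathcal W_r(f_0,\dots,f_{r-1})=\Big[\prod_{0\le i<j<r}\Big(1+\frac{\partial_{x_j}-\partial_{x_i}}{j-i}\Big)\prod_jf_j(x_j)\Big]_{x_0=\dots=x_{r-1}=x}.\tag{3}$$

Fix $d=m-n\ge1$. For a monic polynomial $R$, put
$$T_R=\partial^2-(\deg R)\,\partial+2(R'/R)'-d\,R'/R.$$
Also put
$$B_{m,n}(P,Q)=P''Q-2P'Q'+PQ''+nP'Q-mPQ'.$$
For monic $P,Q$ of degrees $m,n$, direct differentiation gives
$$P^2\,T_P(Q/P)=B_{m,n}(P,Q)=e^{-nx}Q^2\,T_Q(e^{nx}P/Q).\tag{4}$$
If $B_{m,n}(P,Q)=0$ and $g=P'/P-Q'/Q$, then
$$T_P=(\partial-m-g)(\partial+g),\qquad T_Q=(\partial+g)(\partial-n-g).\tag{5}$$
Indeed, in each identity both sides have the same two leading coefficients and, by (4), a common nonzero solution.

**Lemma 1.** Let $N\ge0$, $\sigma=\pm1$ and $\Phi_N=2(P_N'/P_N)'-P_N'/P_N$. There are $f_j\in P_N^{-1}\mathbb Q[x]$, defined for $j\ge0$ (with $j<N$ if $\sigma=-1$), such that
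$$(\partial+j)(\partial+j+\sigma N)f_j+\Phi_Nf_j=j(j+\sigma N)f_{j-1},\qquad f_{-1}=0,\tag{6}$$
$$\mathcal W_r(f_0,\dots,f_{r-1})=\kappa_r\,P_{N+\sigma r}/P_N,\qquad\kappa_r\in\mathbb Q^*.\tag{7}$$

*Proof.* Let $\phi_j=(x-2H_j)e^{jx}$, $e_j=e^{jx}$ and $J=e^{-x}\partial^2$. Then $J\phi_j=j^2\phi_{j-1}$ and $Je_j=j^2e_{j-1}$. Define
$$Mf=\frac{W(\phi_0,\dots,\phi_{N-1},f)}{W(\phi_0,\dots,\phi_{N-1})}.$$
This operator has coefficients in $P_N^{-1}\mathbb Q[x]$. It has the form $M=\partial^N-w\partial^{N-1}+\cdots$ with $w=\binom N2+P_N'/P_N$.

Since $J$ preserves $\ker M$, right division gives $e^xMJ=(\partial^2+\alpha\partial+\beta)M$. Comparing the coefficients of $\partial^{N+1}$ and $\partial^N$ yields $\alpha=-N$ and $\beta=\binom N2-w+2w'=\Phi_N$. Applying this identity to $\phi_{N+j}$ or to $e_j$ proves (6) for
$$f_j=\frac{j!}{(N+j)!}e^{-(N+j)x}M\phi_{N+j}\quad(\sigma=1),\qquad f_j=(-1)^j\binom{N-1}je^{-jx}Me_j\quad(\sigma=-1).$$

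For (7) we use Crum's identity: if a monic differential operator $A$ has kernel basis $(h_i)$, then
$$W((h_i),g_1,\dots,g_r)=W((h_i))\,W(Ag_1,\dots,Ag_r).$$
Write $\sim$ for equality up to a nonzero constant times an exponential $e^{\nu x}$. For $\sigma=1$, taking $A=M$ gives $\mathcal W_r\sim P_{N+r}/P_N$. For $\sigma=-1$ it gives
$$P_N\mathcal W_r\sim W(\phi_0,\dots,\phi_{N-1},e_0,\dots,e_{r-1}).$$
Now take $A=e^{rx}J^r=\prod_{i<r}(\partial-i)^2$. Its kernel has basis $\{e_i,\phi_i\}_{i<r}$, whose Wronskian is $\sim1$. For $j\ge r$ it sends $\phi_j$ to a nonzero multiple of $e^{rx}\phi_{j-r}$. Hence $P_N\mathcal W_r\sim P_{N-r}$.

In both cases the exponential factor is trivial, because both sides are rational. ∎

The case $\sigma=1$, $j=0$, $r=1$, together with (4), recovers the relation of [2]:
$$B_{n+1,n}(P_{n+1},P_n)=0.\tag{8}$$

## 3. Simplicity of the roots

We work in $\overline{\mathbb Q}_3$, with $|3|=1/3$ and valuation ring $\mathcal O$. In this section a bar denotes reduction to $\overline{\mathbb F}_3$. We have
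$$\bar P_1=y,\qquad\bar P_2=y^2+y+2,\qquad\bar P_3=(y-1)(y^2+2y+2).$$
The two quadratics are distinct and irreducible over $\mathbb F_3$. Therefore
$$\bar P_q\bar P_{q+1}\text{ has only simple roots for }q=0,1,2.\tag{9}$$
We show that this pattern repeats at every 3-adic scale.

Let $k,N\ge0$, let $\sigma=\pm1$, and let $D$ be an open disc of radius $3^k$. Call $(D,k,N,\sigma)$ *admissible* if:

* $3^k$ divides $N$, and $N+\sigma3^k\ge0$;
* $P_N$ has no root in $D$;
* $P_{N+\sigma}$ has exactly one root $\xi$ in $D$, counted with multiplicity.

If $k\ge1$, put $h=3^{k-1}$ and $y=h(x-\xi)$. For a nonzero polynomial $g$, define
$$[g](y)=\prod_\zeta\big(y-\overline{h(\zeta-\xi)}\big),$$
where $\zeta$ runs with multiplicity over the roots of $g$ satisfying $|h(\zeta-\xi)|\le1$. Up to a constant, $[g]$ is the reduction of $g$ written in the variable $y$ and scaled so that its largest coefficient is a unit.

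**Lemma 2.** If $(D,k,N,\sigma)$ is admissible and $k\ge1$, then
$$[P_{N+\sigma(qh+s)}]=\bar P_{q+1}^{\,s}\,\bar P_q^{\,h-s}\qquad(0\le q\le2,\ 0\le s\le h).$$

*Proof.* Use the Gauss norms $\|\sum g_i(x-\xi)^i\|_l=\max_i|g_i|3^{li}$. They extend multiplicatively to rational functions and satisfy $\|f'\|_l\le3^{-l}\|f\|_l$.

Let $u=P_N/P_N(\xi)$. Since $P_N$ has no root in $D$, we have $\|u\|_k=\|u\|_{k-1}=1$, and $u\in\mathcal O[y]$ reduces to $1$. Hence $\|f\|_{k-1}\le\|f\|_k$ on the ring $\mathcal R=\overline{\mathbb Q}_3[x][1/u]$. The unit ball of $\|\cdot\|_{k-1}$ in $\mathcal R$ is $\mathcal A=\mathcal O[y][1/u]$. Reduction maps $\mathcal A$ to $\overline{\mathbb F}_3[y]$ and commutes with $\partial_y$.

Take the functions $f_j\in\mathcal R$ of Lemma 1. Equation (6) with $j=0$ says $\Phi_N=-(f_0''+\sigma Nf_0')/f_0$. Since $|N|\le3^{-k}$,
$$\|\Phi_N\|_{k-1}\le\|\Phi_N\|_k\le3^{-2k}.$$
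For $1\le j<3h$ we have $|j+\sigma N|=|j|\ge|h|$. Equation (6) reads $A_jf_j=f_{j-1}$, where
$$A_j=\Big(1+\frac hj\partial_y\Big)\Big(1+\frac h{j+\sigma N}\partial_y\Big)+\frac{\Phi_N}{j(j+\sigma N)}.$$
The last term has norm at most $1/9$. So $A_j$ preserves $\mathcal A$, and its reduction is
$$\bar A_j=1\quad\text{if }h\nmid j,\qquad\bar A_{ih}=(1+i^{-1}\partial_y)^2\quad(i=1,2).$$
These operators are injective on polynomials. Hence $A_j$ is an isometry of $(\mathcal R,\|\cdot\|_{k-1})$.

By (7) with $r=1$ and admissibility, we may multiply all the $f_j$ by one constant so that $f_0\in\mathcal A$ and $\bar f_0=y$. Then $f_j\in\mathcal A$ for all $j<3h$. Since $(1+i^{-1}\partial_y)^2(y-2H_i)=y-2H_{i-1}$, induction gives
$$\bar f_j=y-2\bar H_{\lfloor j/h\rfloor}.$$

Now reduce (3) with $r=qh+s$. In the variable $y$, its factors are $1+\frac h{j-i}(\partial_{y_j}-\partial_{y_i})$. They have integral coefficients, and they reduce to $1$ unless $i\equiv j\pmod h$. The reduction therefore splits into a product over the residue classes modulo $h$. By (3), a class with $t$ elements contributes $\bar P_t$. There are $s$ classes with $q+1$ elements and $h-s$ classes with $q$ elements. Formula (7) finishes the proof. ∎

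**Lemma 3.** If $(D,k,N,\sigma)$ is admissible and $0\le r<3^k$, then $P_{N+\sigma r}P_{N+\sigma(r+1)}$ has at least $2r+1$ distinct roots in $D$.

*Proof.* We use induction on $k$. The case $k=0$ is part of the definition.

For $k\ge1$, write $r=qh+s$ with $0\le q\le2$ and $0\le s<h$. For $a\in\overline{\mathbb F}_3$, the sets $D_a=\{x:|y|\le1,\ \bar y=a\}$ are disjoint open discs of radius $3^{k-1}$ contained in $D$. Lemma 2 and (9) show the following.

* If $\bar P_{q+1}(a)=0$, then $(D_a,k-1,N+\sigma qh,\sigma)$ is admissible. The induction hypothesis with index $s$ gives $2s+1$ distinct roots of our product in $D_a$.
* If $\bar P_q(a)=0$, then $(D_a,k-1,N+\sigma(q+1)h,-\sigma)$ is admissible. The induction hypothesis with index $h-s-1$ gives $2(h-s)-1$ distinct roots of the same product in $D_a$.

The total is $(q+1)(2s+1)+q(2h-2s-1)=2r+1$. ∎

Apply Lemma 3 with $3^k>n$, $D=\{|x|<3^k\}$, $N=0$, $\sigma=1$ and $r=n$. The polynomial $P_nP_{n+1}\in\mathbb Q[x]$ has degree $2n+1$ and $2n+1$ distinct roots in $\overline{\mathbb Q}_3$. Its discriminant is therefore nonzero. This proves Theorem B(1).

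## 4. Classification and nondegeneracy

For distinct $z_j$, set $P=\prod_{\tau_j=1}(x-2z_j)$ and $Q=\prod_{\tau_j=-1}(x-2z_j)$. At $x=2z_j$, the polynomial $B_{m,n}(P,Q)$ equals $P'Q\,(F_j+n)$ if $\tau_j=1$, and $-PQ'(F_j+m)$ if $\tau_j=-1$. Its degree is less than $m+n$. Hence
$$\text{(2) holds}\iff B_{m,n}(P,Q)=0.\tag{10}$$

If $A,C$ are monic of degrees $i,j$, the coefficient of $x^{i+j-1}$ in $B_{m,n}(A,C)$ is $ni-mj$. This gives a uniqueness statement.

**(U)** Let $n\ge1$ and let $P,Q$ have degrees $m,n$. If $B_{m,n}(A,Q)=0$ and $\deg A<m$, then $A=0$. If $B_{m,n}(P,C)=0$ and $\deg C<n$, then $C=0$.

### Proof of Theorem B(2)

Existence for $m=n+1$ follows from (8), (10) and part (1).

For the converse we use a descent through operators with trivial monodromy, in the spirit of Duistermaat and Grünbaum [8]. Call a monic polynomial $R$ *free* if, for every $\lambda\in\mathbb C$, all solutions of $T_R\phi=\lambda e^{dx}\phi$ are meromorphic on $\mathbb C$.

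*Step 1: if $(P,Q)$ comes from a solution of (2), then $P$ is free.* At a root $x_0$ of $P$, put $t=x-x_0$. Then
$$T_P-\lambda e^{dx}=\partial^2-m\partial-2t^{-2}-d\,t^{-1}+u_0+u_1t+\cdots.$$
The exponents are $-1$ and $2$. Substituting $t^{-1}(1+c_1t+c_2t^2+\cdots)$ gives $c_1=n/2$ and $c_2=u_0/2-dn/4$. The condition for the absence of logarithms is
$$u_1-du_0+dn(m+d)/4=0.$$
The parameter $\lambda$ cancels from $u_1-du_0$. For $\lambda=0$ the condition holds, because $Q/P$ is a solution with a simple pole. So it holds for every $\lambda$.

*Step 2: descent.* Suppose $P,Q$ are monic of degrees $n+d,n$, with $n\ge1$, $B_{n+d,n}(P,Q)=0$ and $P$ free. Multiple and common roots are allowed. We claim that $Q$ is free and that $B_{n,n-d}(Q,R)=0$ for some monic polynomial $R$ of degree $n-d\geq 0$.

By (5), $e^{-dx}T_P=A_1A_2$ and $e^{-dx}T_Q=A_2A_1$, where $A_1=\partial-n-g$ and $A_2=e^{-dx}(\partial+g)$. Suppose $A_2A_1\phi=\lambda\phi$ with $\lambda\ne0$. Then $A_1\phi$ is meromorphic because $P$ is free, and hence so is $\phi=\lambda^{-1}A_2A_1\phi$. By continuity, the monodromy is also trivial at $\lambda=0$. All finite singularities are regular, so $Q$ is free.

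The equation $T_Q\phi=0$ has the solution $e^{nx}P/Q$. Dividing an independent solution by this one gives a meromorphic function whose derivative is a nonzero multiple of $e^{-nx}Q^2/P^2$. The latter function therefore has no residues. Partial fractions and integration by parts then give a rational function $\rho$ with
$$\rho'-n\rho=-nQ^2/P^2.\tag{11}$$
Put $R=\rho P$. At infinity, $R=x^{n-d}(1+o(1))$. By (11), $(\partial-n-g)(R/Q)=-nQ/P$, so (5) gives $T_Q(R/Q)=0$.

At any point, let $\nu\ge0$ be the order of $Q$ and let $e\in\mathbb Z$ be the order of $R/Q$. The indicial equation is $e(e-1)=2\nu$. So $R$ has order $\nu+e=e(e+1)/2\ge0$, and $R$ is a polynomial. By (4), $B_{n,n-d}(Q,R)=0$.

*Step 3: conclusion.* Iterating Step 2 ends at a pair $(R_*,1)$ with $\deg R_*=d$ and $0=B_{d,0}(R_*,1)=R_*''$. Thus $d=1$. After a translation, $R_*=P_1$. Going back up the chain, (U) and (8) give $(P,Q)=(P_{n+1},P_n)$. ∎

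### Proof of Theorem B(3)

Work over $\mathbb D=\mathbb C[t]/(t^2)$. Identities (4) and (5) remain valid, and so does (10) for points whose differences are units. A vector $\dot z\in\ker dF$ gives a solution $z+t\dot z$ of (2) over $\mathbb D$. It therefore suffices to prove the following claim.

*If monic $P,Q\in\mathbb D[x]$ reduce to $P_{n+1},P_n$ modulo $t$ and $B_{n+1,n}(P,Q)=0$, then $(P,Q)$ is a translate of $(P_{n+1},P_n)$ by a multiple of $t$.*

This is clear for $n=0$. Let $n\ge1$. By part (1), $P=\prod(x-\alpha_i)$, where the differences $\alpha_i-\alpha_j$ for $i\ne j$ and the values $Q(\alpha_i)$ are units. The equation gives $2Q'/Q-P''/P'=n$ at each $\alpha_i$. Hence
$$\frac{Q^2}{P^2}=\sum_iC_i\Big(\frac1{(x-\alpha_i)^2}+\frac n{x-\alpha_i}\Big),\qquad C_i=\frac{Q(\alpha_i)^2}{P'(\alpha_i)^2}.$$
So $\rho=n\sum C_i/(x-\alpha_i)$ solves (11).

The polynomial $R=\rho P$ satisfies $R'P-RP'-nRP=-nQ^2$, so it is monic of degree $n-1$. As in Step 2, $B_{n,n-1}(Q,R)=0$. Moreover $R\equiv P_{n-1}$ modulo $t$: this is trivial if $n=1$ and follows from (U) otherwise.

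By induction, we may translate so that $Q=P_n$. Writing $P=P_{n+1}+tA$, we get $B_{n+1,n}(A,P_n)=0$. So $A=0$ by (U). ∎

## 5. Reduction of the PDE

We use the exact phase of a circular filament, as in [12, 2]. The perturbation is additive near the cores and exponential in the phase elsewhere, following [7]. The argument is short because the error is small in the unweighted energy norm of $\mathbb R^3$, where the Sobolev constants do not depend on $\varepsilon$.

### 5.1 Notation and quoted facts

All functions on $\mathbb R^3$ are axisymmetric, and $dy=2\pi x_1dx$. The norms $\|\cdot\|_q$ and the pairing $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dy$ are taken over $\mathbb R^3$. We write $\partial_k=\partial_{x_k}$ and $\mathbf e=(0,1)$, and $\perp$ denotes rotation by $+\pi/2$.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Lambda=|\ln\varepsilon|$ and $\ell=\varepsilon^{-3/4}$. **The notation $A\lesssim B$ means $A\le C\Lambda^CB$**, with $C$ independent of $\varepsilon$ and of the ring positions.

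**The planar vortex.** For $\tau=\pm1$, let $V=S(s)e^{i\tau\theta}$ be the standard solution of $\Delta_xV+(1-|V|^2)V=0$ in polar coordinates $(s,\theta)$. It is smooth, with $S(0)=0$ and $S'>0$ on $[0,\infty)$. At infinity, $1-S$ and $S''$ are $O(s^{-2})$ and $S'=O(s^{-3})$; see [11].

We use the coercivity theorem of Chiron and Pacherie [5, Proposition 1.3], which builds on [6]. It gives $\kappa>0$ and $R_0>5$ such that
$$\int_{\mathbb R^2}|\nabla f|^2-(1-S^2)|f|^2+2(\operatorname{Re}\bar Vf)^2\ \ge\ \kappa\Big(\|f\|^2_{H^1(B_2)}+\int_{s>1}|\nabla\psi|^2+\psi_1^2\Big)$$
for $f=V\psi$ with $\psi=\psi_1+i\psi_2$, under three conditions. These are that $f$ is real-orthogonal to $\partial_1V$ and $\partial_2V$ in $L^2(B_{R_0})$, and that $\psi_2$ has mean zero on $B_{R_0}\setminus B_{R_0/2}$. The theorem is stated for $f\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and extends to $H^1$ by density.

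Suppose $\psi\in C_c^\infty(\mathbb R^2)$ is an imaginary constant near $0$. Integration by parts turns the left side into $\int q_0(\psi)\,dx$, where
$$q_0(\psi)=S^2|\nabla\psi|^2+2S^4\psi_1^2+4\tau S^2\psi_1\nabla\theta\cdot\nabla\psi_2.$$
For such $\psi$, the first two conditions alone imply
$$\int q_0(\psi)\,dx\ge\kappa\Big(\min_{t\in\mathbb R}\|V(\psi-it)\|_{H^1(B_2)}^2+\int_{s>1}|\nabla\psi|^2+\psi_1^2\Big).\tag{12}$$
To see this, apply the theorem to $\psi-it\zeta$. Here $t$ is the annular mean of $\psi_2$, and $\zeta$ is a logarithmic cutoff equal to $1$ on $B_{R_0}\cup\operatorname{supp}\psi$, with $\int|\nabla\zeta|^2\to0$. The first two conditions persist, because $V$ is odd and $\partial_kV$ is even.

**The field of a ring.** For $p=(a,p_2)$ with $a>0$, let $(s,\theta_p)$ be polar coordinates about $p$. The Biot–Savart field of the corresponding circle is
$$v_p=(\partial_2A,\,-\partial_1A-A/x_1),\qquad A=\sqrt{a/x_1}\;G\big(s^2/(ax_1)\big),$$
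where $G(t)=\int_0^\pi(2-2\cos\alpha+t)^{-1/2}\cos\alpha\,d\alpha$. Off the circle, $v_p$ is smooth, divergence free and curl free. It has circulation $2\pi$ and decays like $|y|^{-3}$. Thus $v_p=\nabla\varphi_p$, where $e^{i\varphi_p}$ is single valued and equals $1+O(|y|^{-2})$ at infinity.

By [9, Lemma 2.1], $G(t)=-\frac12\ln t+O(1)$ and $G'(t)=-\frac1{2t}+O(|\ln t|)$ as $t\to0$. For $s\le a/2$, the gradient of $G(s^2/(ax_1))$ is therefore $-\nabla\ln s+O(1/a)$. The terms of $v_p$ not containing this gradient add up to $-A\mathbf e/(2x_1)$. Hence
$$v_p=\nabla\theta_p-\frac{\ln(a/s)}{2a}\mathbf e+O(1/a)\qquad(s\le a/2).\tag{13}$$
By scaling and interior estimates for harmonic functions, we have everywhere
$$|v_p|+s|\nabla v_p|\le Cs^{-1}(1+s/a)^{-2}.\tag{14}$$

### 5.2 Statement of the reduction

Fix signs $\tau_1,\dots,\tau_K$ and $M>1$. Consider configurations $p=(p_1,\dots,p_K)$, with $a_j=\operatorname{Re}p_j$, such that
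$$\varepsilon a_j\ge M^{-1},\qquad\varepsilon|p_j|\le M,\qquad c|p_j-p_l|\ge M^{-1}\quad(j\ne l).\tag{15}$$
Define
$$\beta_j=\Big(\frac c2-\tau_j\frac{\ln a_j}{2a_j}\Big)\mathbf e+\sum_{l\ne j}\tau_lv_{p_l}(p_j),\qquad\mu=\int_{B_{R_0}}|\partial_1V|^2dx.$$

**Proposition 4.** For small $\varepsilon$ there is a continuous map $p\mapsto\lambda(p)\in(\mathbb R^2)^K=\mathbb C^K$ on the set (15), with the following properties.

1. $\mu\lambda_j=2\pi\tau_j\beta_j^\perp+O(\varepsilon)$, uniformly in $p$.
2. If an involution $j\mapsto j^*$ satisfies $p_{j^*}=\bar p_j$ and $\tau_{j^*}=\tau_j$, then $\lambda_{j^*}=\bar\lambda_j$.
3. If $\lambda(p)=0$, then (1) has a smooth axisymmetric finite-energy solution whose zero set consists of exactly $K$ rings. They are located at $p_j+o(1)$ and have degrees $\tau_j$.

The rest of this section proves the proposition.

### 5.3 The approximate solution

Let $(s_j,\theta_j)$ be polar coordinates about $p_j$, and let $V_j=S(s_j)e^{i\tau_j\theta_j}$. The tubes $\{s_j\le2\ell\}$ are disjoint. Put
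$$\varrho=1-\sum_j\chi(s_j/\ell)(1-S(s_j)),\qquad\varphi=\sum_j\tau_j\varphi_{p_j},\qquad U=\varrho e^{i\varphi},\qquad v=\nabla\varphi+\frac c2\mathbf e.$$
In the $j$-th tube, write $s=s_j$, $\gamma_j=\varphi-\tau_j\theta_j$ and $b=v-\tau_j\nabla\theta_j=\nabla\gamma_j+\frac c2\mathbf e$. Then $U=e^{i\gamma_j}V_j$ for $s\le\ell$. By (13), (14) and $c^2\ell\le\varepsilon$,
$$|\beta_j|\le Cc,\qquad|b-\beta_j|\le C\varepsilon(1+|\ln s|).\tag{16}$$

Let $\Omega=\{\min_js_j\ge1\}$ and $\omega=\sum_js_j^{-3/4}(1+s_j)^{-1/4}$. On $\Omega$ we have $|U|\ge S(1)$ and $|\nabla U|+|\nabla^2U|\le C\omega$.

We need the Hardy inequality
$$\|\omega f\|_2\le C\Lambda\|\nabla f\|_2,\qquad f\in\dot H^1(\mathbb R^3).\tag{17}$$
It suffices to treat each summand of $\omega$. On $\{s_j\ge a_j/4\}$ we have $|y|\le Cs_j$, so the usual Hardy inequality applies. It also shows that $g=\chi(4s_j/a_j)f$ satisfies $\|\nabla g\|_2\le C\|\nabla f\|_2$. On the support of $g$, $x_1$ is comparable to $a_j$, and
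$$|g(s,\theta)|^2\le\ln(a_j/s)\int_s^{a_j}|\partial_rg|^2r\,dr.$$
Integrating against $s^{-3/2}(1+s)^{-1/2}\,s\,ds\,d\theta$ proves (17).

Since $\Delta\varphi=0$ off the rings, $E(U)=e^{i\varphi}(E_1+iE_2)$, where
$$E_1=\Delta\varrho+(1-\varrho^2)\varrho-\varrho(|v|^2-c^2/4),\qquad E_2=2\nabla\varrho\cdot v.$$
There is no singular part on the rings, because $U$ is Lipschitz. For $s=s_j\le\ell$, the equation for $S$ gives
$$E_1=-2\tau_jS\,\nabla\theta_j\cdot b+x_1^{-1}\partial_1S-S(|b|^2-c^2/4),\qquad E_2=2\nabla S\cdot b.\tag{18}$$
We obtain three pointwise bounds:

* $|E_1|\lesssim\varepsilon(1+|\ln s|)/(1+s)$ for $s=s_j\le\ell$;
* $|E_1|\le C\sum_j(s_j^{-2}+cs_j^{-1})(1+\varepsilon s_j)^{-2}$ when all $s_j\ge\ell$;
* $|E_2|\lesssim\varepsilon(1+|\ln s|)/(1+s)^3$ for $s=s_j\le2\ell$, and $E_2=0$ elsewhere.

Using $x_1\le C\varepsilon^{-1}(1+\varepsilon s_j)$, we get
$$\|E(U)\|_2+\|E_2/\omega\|_2\lesssim\varepsilon^{1/2}+\varepsilon^{-1/2}\ell^{-1}\lesssim\varepsilon^{1/4}.\tag{19}$$

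### 5.4 The perturbation

Let $\mathcal H=\{w:\operatorname{Re}w\in H^1,\ \operatorname{Im}w\in\dot H^1\}$, with
$$\|w\|^2=\int|\nabla w|^2+(\operatorname{Re}\bar Uw)^2\,dy.$$
For fixed $\varepsilon$ this is equivalent to the natural Hilbert norm, because $U-1\in L^3$ and $\dot H^1\subset L^6$.

Let $X=\{w\in\mathcal H:\Delta w\in L^2\}$, with norm $\|w\|+\|\Delta w\|_2$. Let $Y=\mathcal H^*\cap L^2$, with the sum norm. The embeddings $X\subset L^\infty$ and $L^1\cap L^2\subset Y$ hold with constants independent of $\varepsilon$.

Since $|\operatorname{Re}(e^{-i\varphi}w)|\le|\operatorname{Re}\bar Uw|+C\omega|w|$, estimates (17) and (19) give
$$\|E(U)\|_Y\lesssim\varepsilon^{1/4}.\tag{20}$$

Put $\eta=\sum_j\chi(s_j)$. For $w\in X$, define
$$\vartheta=(1-\eta)\operatorname{Im}(w/U),\qquad\tilde w=w-i\vartheta U,\qquad u=e^{i\vartheta}(U+\tilde w).$$
Note that $\tilde w=\eta w+(1-\eta)U\operatorname{Re}(w/U)$. The bounds for $U$ on $\Omega$, together with (17), give
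$$\|\nabla\vartheta\|_{H^1}+\|\tilde w\|_{H^2}\lesssim\|w\|_X.\tag{21}$$

Expanding, we find $e^{-i\vartheta}E(u)=E(U)+\mathcal Lw+N(w)$, where
$$\mathcal Lw=Lw-i\vartheta E(U),\qquad Lw=\Delta w+ic\partial_2w+(1-|U|^2)w-2\operatorname{Re}(\bar Uw)U,$$
$$N(w)=-|\tilde w|^2U-(2\operatorname{Re}\bar U\tilde w+|\tilde w|^2)\tilde w+2i\nabla\vartheta\cdot\nabla\tilde w+(i\Delta\vartheta-c\partial_2\vartheta)\tilde w-|\nabla\vartheta|^2(U+\tilde w).$$
Each term of $N$ has at least two factors in $L^2$. Using (21), $H^1\subset L^4$ and $H^2\subset L^\infty$, we obtain on the unit ball of $X$
$$\|N(w)-N(w')\|_{L^1\cap L^2}\lesssim(\|w\|_X+\|w'\|_X)\|w-w'\|_X.\tag{22}$$

### 5.5 The linear problem

For $k=1,2$, put
$$Z_{jk}=\frac{a_j}{x_1}\mathbf 1_{\{s_j<R_0\}}\,e^{i\gamma_j}\partial_kV_j.$$
Let $\mathcal H_\perp$ be the subspace of $\mathcal H$ on which all $\langle w,Z_{jk}\rangle$ vanish.

**Lemma 5.** For small $\varepsilon$ and $w\in\mathcal H_\perp$, we have $\|w\|^2\lesssim-\langle\mathcal Lw,w\rangle$.

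*Proof.* For fixed $\varepsilon$, the bilinear form of $\mathcal L$ is bounded on $\mathcal H$. To see this, integrate by parts in the transport term so that derivatives fall on imaginary parts, and use (17) and $E(U)\in L^{3/2}$ for the other terms. Circles have zero capacity, and $\mathcal H_\perp$ has finite codimension. So we may assume that $w$ is smooth, compactly supported and zero near the rings.

*Step 1: the quadratic form.* Write $w=U\psi$. Then
$$Lw=E(U)\psi+U\big[\Delta\psi+2(\nabla\varrho/\varrho+iv)\cdot\nabla\psi-2\varrho^2\psi_1\big].$$
Integrating by parts, and using $\operatorname{div}(\varrho^2v)=\varrho E_2$, gives
$$-\langle\mathcal Lw,w\rangle=\int q\,dy+\int\varrho\big[(1+\eta)E_2\psi_1\psi_2-E_1\psi_1^2-\eta E_1\psi_2^2\big]dy,$$
where
$$q=\varrho^2|\nabla\psi|^2+2\varrho^4\psi_1^2+4\varrho^2\psi_1\,v\cdot\nabla\psi_2.$$
By the pointwise bounds on $E_1$ and $E_2$, the second integrand has absolute value $\lesssim\varepsilon(\omega^2|w|^2+(\operatorname{Re}\bar Uw)^2)$. Its contribution is therefore $\lesssim\varepsilon\|w\|^2$.

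*Step 2: a seminorm.* Define
$$\mathcal D=\int_\Omega(|\nabla\psi|^2+\psi_1^2)\,dy+\sum_ja_j\min_{t\in\mathbb R}\|V_j(\psi-it)\|^2_{H^1(B_2(p_j))},$$
where the $H^1$ norms are planar. We claim that $\|w\|^2\lesssim\mathcal D$.

Let $t_j$ be the minimizers and put $\hat\psi=(1-\eta)\psi_2+\sum_j\chi(s_j)t_j$. Then $\|\nabla\hat\psi\|_2^2\le C\mathcal D$. By (17), $\|\omega\hat\psi\|_2^2\lesssim\mathcal D$, and in particular $a_jt_j^2\lesssim\mathcal D$.

This controls $w=e^{i\gamma_j}V_j\psi$ on $\{s_j\le2\}$, since $\nabla\gamma_j$ is bounded in $L^4(B_2(p_j))$ by (16). Elsewhere $\hat\psi=\psi_2$ and $|\nabla w|\le|\nabla\psi|+C\omega|\psi|$. The claim follows.

*Step 3: localization.* There are at least $\Lambda/C$ dyadic radii in $[\ell^{1/2},\ell/2]$. For one of them, $r$,
$$\sum_j\int_{r<s_j<2r}(|\nabla\psi|^2+\psi_1^2)\,dy\le C\mathcal D/\Lambda.\tag{23}$$
Where all $s_j\ge r$, we have $\varrho=1+o(1)$ and $v=o(1)$. So $q\ge\frac12(|\nabla\psi|^2+\psi_1^2)$ there.

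For $s=s_j<r$ we have $q=q_0(\psi)+4S^2\psi_1b\cdot\nabla\psi_2$, with $q_0$ centred at $p_j$. We also have $x_1=a_j(1+O(\varepsilon s))$ and $S|\nabla\psi|\le|\nabla w|+C|w|/s$. In particular,
$$|q_0(\psi)|\le C\big(|\nabla w|^2+|w|^2/s^2+(\operatorname{Re}\bar Uw)^2\big).$$
Therefore (16) and (17) give
$$\Big|\int_{s_j<r}q\,dy-2\pi a_j\int_{s_j<r}q_0(\psi)\,dx\Big|\lesssim\varepsilon\ell\,\|w\|^2=\varepsilon^{1/4}\|w\|^2.$$

Apply (12) to $\chi(s_j/r)(\psi-it_j')$, where $t_j'$ is the planar mean of $\psi_2$ on $\{r<s_j<2r\}$. The two orthogonality conditions hold because $w\in\mathcal H_\perp$ and $V$ is odd. On $\{s_j<r\}$ the density $q_0$ is unchanged. By Poincaré's inequality and (23), the annuli contribute $O(\mathcal D/\Lambda)$ after multiplication by $a_j$.

Summing over the regions, we find $\kappa'>0$ with
$$-\langle\mathcal Lw,w\rangle\ge(\kappa'-C/\Lambda)\mathcal D-C\Lambda^C\varepsilon^{1/4}\|w\|^2.$$
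Step 2 completes the proof. ∎

By the Lax–Milgram theorem, for each $f\in Y$ there are unique $w\in\mathcal H_\perp$ and real numbers $\lambda_{jk}$ with
$$\mathcal Lw=f+\sum\lambda_{jk}Z_{jk}.$$
Moreover $\|w\|\lesssim\|f\|_Y$.

Test this equation against $\chi(s_j/R_0)e^{i\gamma_j}\partial_kV_j$. This function has $H^1$ norm $O(\varepsilon^{-1/2})$, and its pairing with $Z_{j'k'}$ is $2\pi a_j\mu\,\delta_{jj'}\delta_{kk'}$. We get $|\lambda_{jk}|\lesssim\varepsilon^{1/2}\|f\|_Y$, and hence $\|\lambda_{jk}Z_{jk}\|_2\lesssim\|f\|_Y$.

Finally, $\|\mathcal Lw-\Delta w\|_2\lesssim\|w\|$ by (17), since $|E(U)|\le C\omega$ on $\Omega$. Therefore
$$\|w\|_X\lesssim\|f\|_Y.\tag{24}$$

### 5.6 Proof of Proposition 4

By (20), (22), (24) and the contraction principle, there is a unique pair $(w,\lambda)$ with $w\in X\cap\mathcal H_\perp$, $\|w\|_X\le\varepsilon^{1/5}$ and
$$e^{-i\vartheta}E(u)=E(U)+\mathcal Lw+N(w)=\sum\lambda_{jk}Z_{jk}.\tag{25}$$
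It satisfies $\|w\|_X\lesssim\varepsilon^{1/4}$. We set $\lambda_j=(\lambda_{j1},\lambda_{j2})$.

**Property 1.** Test (25) against $T=e^{i\gamma_j}g$, where $g=\chi(2s_j/\ell)\partial_kV_j$. The right side gives $2\pi a_j\mu\lambda_{jk}$. Since $|T|\le C/(1+s_j)$,
$$|\langle N(w),T\rangle|+|\langle i\vartheta E(U),T\rangle|\le C\|N(w)\|_1+C\|\omega w\|_2\|E(U)\|_2\lesssim\varepsilon^{1/2}.$$

Let $L_0$ be the planar linearized operator at $V_j$, so that $L_0\partial_kV_j=0$. Then
$$e^{-i\gamma_j}LT=L_0g+\big[x_1^{-1}\partial_1g+2ib\cdot\nabla g+(i\Delta\gamma_j-|b|^2+c^2/4)g\big].$$
Here $\Delta\gamma_j=-\tau_jx_1^{-1}\partial_1\theta_j$ and $|\nabla g|\le C(1+s)^{-2}$. So the bracket has absolute value $\lesssim\varepsilon/(s(1+s))$ and is supported in $\{s\le\ell\}$. Its $L^1(\mathbb R^3)$ norm is thus $\lesssim1$.

The term $L_0g$ is $O(\ell^{-3})$ and is supported in $\{\ell/2\le s\le\ell\}$. So $\|L_0g/\omega\|_2\le C\varepsilon^{1/4}$. Hence
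$$|\langle Lw,T\rangle|=|\langle w,LT\rangle|\lesssim\|w\|_\infty+\varepsilon^{1/4}\|\omega w\|_2\lesssim\varepsilon^{1/4}.$$

For the main term, (18) gives
$$\langle E(U),T\rangle=2\pi\int\chi(2s/\ell)\Big[2\tau_j\frac{SS'}s(b^\perp)_k+\Big(\frac{\partial_1S}{x_1}-S\big(|b|^2-\tfrac{c^2}4\big)\Big)\partial_kS\Big]x_1\,dx.$$
Now use (16), $S'=O(s^{-3})$ and $\int_{\mathbb R^2}SS'/s\,dx=\pi$. The expression equals $2\pi a_j[2\pi\tau_j(\beta_j^\perp)_k+O(\varepsilon)]$. Dividing by $2\pi a_j$ proves property 1.

**Continuity.** Fix $\varepsilon$ and let $p^\nu\to p$. The corresponding pairs $(w^\nu,\lambda^\nu)$ are bounded. Along a subsequence, $\lambda^\nu$ converges, and $w^\nu$ converges weakly in $X$ and locally uniformly. The functions $U$ and $\eta$ converge locally uniformly, and the $Z_{jk}$ converge in $L^2$.

We may therefore pass to the limit in the orthogonality conditions and, in distributions, in $E(u)=e^{i\vartheta}\sum\lambda_{jk}Z_{jk}$. The bound $\|w\|_X\le\varepsilon^{1/5}$ persists by lower semicontinuity. Uniqueness identifies the limit, so $\lambda$ is continuous.

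**Property 2.** The reflection $f(x)\mapsto\overline{f(\bar x)}$ commutes with $E$. For a symmetric configuration it fixes $U$, preserves the norms and commutes with the map $w\mapsto u$. It sends $Z_{j1}$ to $Z_{j^*1}$ and $Z_{j2}$ to $-Z_{j^*2}$. Uniqueness in (25) gives $\lambda_{j^*}=\bar\lambda_j$.

**Property 3.** If $\lambda=0$, then $u$ is a bounded solution of $E(u)=0$. So it is smooth, with derivatives bounded uniformly in $\varepsilon$. It has finite energy by (14) and (21). It tends to $1$, because $\vartheta\in W^{1,6}$ and $\tilde w\in H^2$ tend to zero at infinity.

Since $\|\tilde w\|_\infty=o(1)$, every zero of $u$ lies within $o(1)$ of some $p_j$. On $B_1(p_j)$ we have $\vartheta=0$, and $\gamma_j$ has oscillation $o(1)$ by (16). So $e^{-i\gamma_j(p_j)}u-V_j\to0$ uniformly there, and by interpolation also in $C^1(B_{1/2}(p_j))$. Since $S'(0)>0$, the function $u$ has exactly one zero near $p_j$, and its degree is $\tau_j$. ∎

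## 6. Proof of Theorem A

For $n\in\mathcal S$, let $z^{n,0}\in\mathbb C^{2n+1}$ list the points $(2n+1)\xi/2$. Here $\xi$ runs over the roots of $P_{n+1}$, with sign $\tau_j=1$, and over those of $P_n$, with sign $\tau_j=-1$. These points are distinct by Theorem B. The polynomials are real, so conjugation defines a sign-preserving involution $j\mapsto j^*$.

The space $\Sigma_n=\{z\in\mathbb C^{2n+1}:z_{j^*}=\bar z_j\}$ has real dimension $2n+1$. Its affine subspace $\Sigma_n'=\{z\in\Sigma_n:\sum_j(z_j-z_j^{n,0})=0\}$ has real dimension $2n$. Near $(2n+1,z^{n,0})$, define $\mathcal G^n:\mathbb R\times\Sigma_n'\to\Sigma_n$ by
$$\mathcal G_j^n(\alpha,z)=F_j(z)+\frac12-\frac{\tau_j}{2\alpha}.$$
By Theorem B(2) and homogeneity, $F_j(z^{n,0})$ equals $-n/(2n+1)$ if $\tau_j=1$ and $-(n+1)/(2n+1)$ if $\tau_j=-1$. Thus $\mathcal G^n(2n+1,z^{n,0})=0$.

The derivative of $\mathcal G^n$ at this zero is invertible. Indeed, suppose that $(dF\,\dot z)_j+\tau_j\dot\alpha/(2\alpha^2)=0$ for all $j$. Multiply by $\tau_j$ and sum. Since $\sum_j\tau_jF_j\equiv0$, we get $\dot\alpha=0$. By Theorem B(3), $\dot z$ is then a constant vector. It vanishes because $\sum_j\dot z_j=0$.

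Let $(\alpha_n,z^n)_{n\in\mathcal S}$ range over a small fixed closed ball about the base point. Choose the ball so that the centre is the only zero of $\mathcal G=(\mathcal G^n)_{n\in\mathcal S}$ in it. Place the rings at
$$p_j^n=\frac{\alpha_n}\varepsilon+\frac{z_j^n}c.$$
These configurations satisfy (15) for a fixed $M$.

The numbers $2n+1$ are distinct, so different clusters are at distance at least $1/\varepsilon$ from one another. By (14), their interaction contributes $O(\varepsilon)=o(c)$ to $\beta_j^n$. Within one cluster, (13) gives, in complex notation,
$$v_{p_l^n}(p_j^n)=\frac{ic}{\overline{z_j^n-z_l^n}}+O(\varepsilon\ln\Lambda).$$
Also $(\ln a_j)/a_j=c/\alpha_n+o(c)$. Since $\mathbf e=i$ and $\beta^\perp=i\beta$, Proposition 4(1) yields
$$-\frac{\mu\tau_j}{2\pi c}\,\overline{\lambda_j^n}=\mathcal G_j^n(\alpha_n,z^n)+o(1)$$
uniformly on the ball.

The left side is continuous, and by Proposition 4(2) it takes values in $\prod_n\Sigma_n$. The map $\mathcal G$ has Brouwer degree $\pm1$ on the ball. Hence, for small $\varepsilon$, all the $\lambda_j^n$ vanish at some point of the ball. This point tends to the centre as $\varepsilon\to0$. Proposition 4(3) gives the required solution, with $R_n=\alpha_n/\varepsilon$. ∎

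**Remark.** For $\mathcal S=\{0\}$ we recover the classical law $c\sim(\ln R)/R$ for a single ring. The reduced equations in the arXiv version of [2] give radii twice as large as ours. The difference comes from the logarithmic part of $\partial_1A$, which is retained in (13). It does not affect system (2).
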